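\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\nnz}{\mathsf{nnz}}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short analysis of the fixed point iteration for the John Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen, Cousins, Lee and Yang proved that averaging $O(\epsilon^{-1}\log(m/n))$ leverage score iterates gives a $(1+\epsilon)$-approximate John Ellipsoid of a symmetric polytope defined by $m$ slabs in $\R^n$.
We prove this in a few lines, with the same constants, from the Cauchy--Schwarz and AM--GM inequalities.
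The guarantee for their sketched algorithm follows from the same lines and two integer moments of the $\chi^2$ distribution.
\end{abstract}

\section{Introduction}

Fix a matrix $A\in\R^{m\times n}$ of rank $n$, with rows $a_1^\top,\dots,a_m^\top$, and consider the symmetric polytope
\[
P=\{x\in\R^n: |a_i^\top x|\le 1 \text{ for all } i\in[m]\}.
\]
Exactly one ellipsoid $Q^*$ inside $P$ has the largest volume. It is called the John Ellipsoid, and it satisfies $Q^*\subseteq P\subseteq\sqrt n\cdot Q^*$~\cite{John48}.
This makes it a standard tool for rounding a polytope before sampling or optimizing over it.
Finding it is also equivalent to the D-optimal design problem in statistics~\cite{KW60,Tod16}.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of Cohen, Cousins, Lee and Yang~\cite{CCLY19}.
Their algorithm keeps a weight on each row, repeatedly replaces the weights by the leverage scores of the weighted matrix, and outputs the average of the iterates.

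\begin{theorem}[Informal, \cite{CCLY19}]\label{thm:informal}
Let $m>n$ and $\eta\in(0,1)$. In time $O(\eta^{-1}mn^2\log(m/n))$, Algorithm~\ref{alg:main} finds weights describing an ellipsoid $Q$ with $\frac1{\sqrt{1+\eta}}\cdot Q\subseteq P\subseteq\sqrt n\cdot Q$.
\end{theorem}

The proof follows a single point through the algorithm.
Take the point $x$ of the output ellipsoid that maximizes $(a_i^\top x)^2$, and call this maximum $\sigma$.
If $q_k$ is the quadratic form of round $k$, then that round multiplies the weight of row $i$ by at least $\sigma/q_k(x)$.
The $T$ numbers $q_k(x)$ have mean $1$, so their product is at most $1$, and the weight grows by a factor of at least $\sigma^T$.
It starts at $n/m$ and never exceeds $1$. Hence $\sigma^T\le m/n$.

The same argument covers the faster, randomized algorithm of~\cite{CCLY19}.

\begin{theorem}[Informal, \cite{CCLY19}]\label{thm:informal-jl}
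Let $m>n$ and $\eta,\delta\in(0,1)$. With probability at least $1-\delta$, Algorithm~\ref{alg:sketch} achieves the inclusions of Theorem~\ref{thm:informal}. It takes $O(\frac1\eta\log\frac m\delta)$ rounds, each solving $O(\frac1\eta)$ linear systems with a matrix $A^\top WA$, where $W$ is diagonal.
\end{theorem}

Both proofs are self-contained. In particular, we prove the facts about leverage scores that they use.

\subsection{Related Works}

The update rule is the multiplicative algorithm of optimal design~\cite{STT78}, whose monotone convergence is studied in~\cite{Yu10}.
Cohen and Peng~\cite{CP15} used a similar iteration for $\ell_p$ Lewis weights with $p<4$, and Lee~\cite{Lee16} analyzed an averaged iteration for larger $p$.
The book~\cite{Tod16} surveys other algorithms for the John Ellipsoid.

The analyses in~\cite{Lee16,CCLY19} rest on the convexity of the logarithm of $w\mapsto a_i^\top(A^\top\diag(w)A)^{-1}a_i$.
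This convexity, or a variant of it, also underlies later work on lazy updates~\cite{WY24}, quantum and private algorithms~\cite{LSY24,MOS26}, and group leverage scores~\cite{JLS22,MO23}.
Zhao~\cite{Zha22} takes it as a hypothesis for a general method over symmetric cones.

Some recent analyses take other routes and prove other statements.
Chu and Li~\cite{CL26} view the iteration as mirror descent and, under a Hessian condition, bound the objective gap of the last iterate.
Padmanabhan~\cite{Pad26} proves a contraction in relative entropy for $\ell_p$ Lewis weights with finite $p>2$.
Li, Yu, Jiang, Gao and Han~\cite{LYJGH26} show that the $1/T$ rate of the uniform average is tight.

\subsubsection{Relation with \cite{CCLY19}}

The algorithms, the theorems and the telescoping of the weights are due to~\cite{CCLY19}.
Their proof computes the second derivative of $M\mapsto\log(a^\top M^{-1}a)$ on positive definite matrices, shows that it is nonnegative, transfers the resulting convexity to the weights, and applies Jensen's inequality.
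We reach the inequality that these steps produce, namely \eqref{eq:product} below, by evaluating all the quadratic forms at one point. No derivatives or convexity lemma are needed.

The maximum formula that we use for this (Lemma~\ref{lem:max}) is classical, and in optimal design it is the standard reason that information matrices are concave~\cite[Chapter~3]{Puk06}. We claim only its use to shorten this analysis, which we have not seen written down.

For the sketched algorithm, \cite{CCLY19} bound fractional moments using a table of integrals and an inequality for ratios of Gamma functions, and they control the total weight with a separate $\chi^2$ tail bound.
We observe that the $T$-th moment is enough for both purposes, and that it needs none of these tools.
Our bound on $\E[\sigma_i(w)^T]$ is essentially the case $\alpha=T$ of their Lemma~C.6.
Moment bounds for products of $\chi^2$ variables also appear in~\cite{WY24}.

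\section{Problem Formulation}

Call $v\in\R^m_{\ge0}$ a \emph{weight} if $v_i>0$ for every nonzero row $a_i$.
Since $A$ has rank $n$, the matrix $M(v)=A^\top\diag(v)A$ is then positive definite. Define
\[
q_v(x)=x^\top M(v)x=\sum_{j=1}^m v_j(a_j^\top x)^2,
\qquad
\sigma_i(v)=a_i^\top M(v)^{-1}a_i .
\]
The number $\sigma_i(v)$ measures how far the ellipsoid $\{q_v\le 1\}$ reaches in the direction $a_i$.

\begin{lemma}[Maximum formula]\label{lem:max}
For every weight $v$ and every $i\in[m]$,
\[
\sigma_i(v)=\max_{q_v(x)=1}(a_i^\top x)^2 .
\]
By scaling, $(a_i^\top x)^2\le\sigma_i(v)\,q_v(x)$ for all $x\in\R^n$.
\end{lemma}
\begin{proof}
Put $y=M(v)^{1/2}x$. We are maximizing $\langle M(v)^{-1/2}a_i,y\rangle^2$ over unit vectors $y$. By Cauchy--Schwarz, the maximum is $\|M(v)^{-1/2}a_i\|_2^2=\sigma_i(v)$.
\end{proof}

We use the same notion of approximation as~\cite{CCLY19}.

\begin{definition}\label{def:approx}
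A weight $w$ is a \emph{$(1+\epsilon)$-approximation} if $\sum_i w_i=n$ and $\sigma_i(w)\le1+\epsilon$ for all $i\in[m]$.
\end{definition}

The next lemma, which is standard, translates this definition into geometry. It is needed only to pass to Theorems~\ref{thm:informal} and~\ref{thm:informal-jl}.

\begin{lemma}[Rounding]\label{lem:rounding}
If $w$ is a $(1+\epsilon)$-approximation, then $Q=\{x:q_w(x)\le1\}$ satisfies
\[
\tfrac1{\sqrt{1+\epsilon}}\cdot Q\subseteq P\subseteq\sqrt n\cdot Q
\qquad\text{and}\qquad
\vol\Big(\tfrac1{\sqrt{1+\epsilon}}\cdot Q\Big)\ge e^{-n\epsilon/2}\,\vol(Q^*).
\]
\end{lemma}
\begin{proof}
If $q_w(x)\le\frac1{1+\epsilon}$, then Lemma~\ref{lem:max} gives $(a_i^\top x)^2\le1$ for all $i$.
If $x\in P$, then $q_w(x)\le\sum_iw_i=n$. This proves the inclusions.

Write $Q^*=\{c+Gy:\|y\|_2\le1\}$ with $G$ positive definite.
Since $Q^*\subseteq P$, we have $\|Ga_i\|_2\le1$ for all $i$, so $\Tr[GM(w)G]=\sum_iw_i\|Ga_i\|_2^2\le n$.
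AM--GM on the eigenvalues gives $\det(GM(w)G)\le1$, which says that $\vol(Q^*)\le\vol(Q)$.
Finally, $(1+\epsilon)^{-n/2}\ge e^{-n\epsilon/2}$.
\end{proof}

\section{Main Algorithm}

Algorithm~\ref{alg:main} is the iteration of~\cite{CCLY19}. Since $\sigma_i(v)>0$ whenever $a_i\neq0$, every iterate is a weight.

\begin{algorithm}[ht]
\KwIn{$A\in\R^{m\times n}$ of rank $n$ and an integer $T\ge1$.}
$w^{(1)}_i=n/m$ for all $i\in[m]$.\\
\For{$k=1,\dots,T-1$}{
$w^{(k+1)}_i=w^{(k)}_i\,\sigma_i(w^{(k)})$ for all $i\in[m]$.
}
\Return $w=\frac1T\sum_{k=1}^Tw^{(k)}$.
\caption{Averaged fixed point iteration \cite{CCLY19}}\label{alg:main}
\end{algorithm}

The numbers $v_i\sigma_i(v)$ are the leverage scores of $\diag(v)^{1/2}A$. We need two familiar facts about them.

\begin{lemma}[Leverage scores]\label{lem:leverage}
For every weight $v$, we have $v_i\sigma_i(v)\le1$ for all $i$, and $\sum_iv_i\sigma_i(v)=n$.
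\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:max}, because $v_i(a_i^\top x)^2$ is one of the nonnegative terms of $q_v(x)$.
The sum equals $\Tr[M(v)^{-1}M(v)]=n$.
\end{proof}

The following statement contains Theorem~3.2 of~\cite{CCLY19}.

\begin{theorem}[Main Result]\label{thm:main}
For every $T\ge1$, the output $w$ of Algorithm~\ref{alg:main} satisfies
\[
\sum_{i=1}^mw_i=n
\qquad\text{and}\qquad
\sigma_i(w)\le\Big(\frac mn\Big)^{1/T}\quad\text{for all } i\in[m].
\]
In particular, if $\epsilon\in(0,1)$ and $T\ge\frac2\epsilon\log\frac mn$, then $w$ is a $(1+\epsilon)$-approximation.
\end{theorem}

Before proving it, we record the running time. Together with Lemma~\ref{lem:rounding}, this gives Theorem~\ref{thm:informal}.

\begin{theorem}[Performance of Algorithm~\ref{alg:main}]
For $m>n$ and $\epsilon\in(0,1)$, a $(1+\epsilon)$-approximation can be computed in time $O(\epsilon^{-1}mn^2\log\frac mn)$.
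\end{theorem}
\begin{proof}
Take $T=\lceil\frac2\epsilon\log\frac mn\rceil$. Each of the $T-1$ rounds forms $M(w^{(k)})$, inverts it, and evaluates $m$ quadratic forms, in $O(mn^2)$ arithmetic operations.
\end{proof}

If the matrix $M(w)$ is wanted explicitly, forming it costs no more than one further round.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$. By Lemma~\ref{lem:max}, there is a point $x$ with $q_w(x)=1$ and $(a_i^\top x)^2=\sigma_i(w)$. By the same lemma,
\[
\sigma_i(w)=(a_i^\top x)^2\le\sigma_i(w^{(k)})\,q_{w^{(k)}}(x)\qquad\text{for } k=1,\dots,T.
\]
The numbers $q_{w^{(k)}}(x)$ have mean $q_w(x)=1$, so by AM--GM their product is at most $1$. Multiplying the $T$ inequalities therefore gives
\begin{equation}\label{eq:product}
\sigma_i(w)^T\le\prod_{k=1}^T\sigma_i(w^{(k)}).
\end{equation}
By the update rule, the right side equals $\frac mn\,w_i^{(T)}\sigma_i(w^{(T)})$, which is at most $\frac mn$ by Lemma~\ref{lem:leverage}.

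That lemma also shows that every iterate sums to $n$, and hence so does $w$.
The last claim holds because $e^{\epsilon/2}\le1+\epsilon$ for $\epsilon\in(0,1)$.
\end{proof}

The derivation of \eqref{eq:product} used only that $w$ is the average of the weights $w^{(k)}$.
So it remains valid when the leverage scores are estimated by sketching.
In Appendix~\ref{sec:sketch} this leads to the next theorem, which together with Lemma~\ref{lem:rounding} gives Theorem~\ref{thm:informal-jl}.

\begin{theorem}[Performance of Algorithm~\ref{alg:sketch}]\label{thm:sketch-performance}
Let $m>n$ and $\epsilon,\delta\in(0,1)$. With probability at least $1-\delta$, Algorithm~\ref{alg:sketch} finds a $(1+\epsilon)$-approximation in $O(\frac1\epsilon\log\frac m\delta)$ rounds. Each round solves $O(\frac1\epsilon)$ linear systems with a matrix $A^\top WA$, where $W$ is diagonal.
\end{theorem}

\appendix

\section{Preliminaries}

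A variable $X\sim\chi^2(d)$ has density proportional to $t^{d/2-1}e^{-t/2}$ on $(0,\infty)$.
Integration by parts gives $\E[X^{p+1}]=(d+2p)\E[X^p]$ whenever $d+2p>0$.
Taking $p=-1$, and then $p=0,\dots,T-1$, we obtain
\begin{equation}\label{eq:chi}
\E[1/X]=\frac1{d-2}\quad(d>2),
\qquad\qquad
\E[X^T]\le(d+2T)^T\quad(T=1,2,\dots).
\end{equation}

\section{Faster Algorithm for Sparse Matrices}\label{sec:sketch}

Algorithm~\ref{alg:sketch} estimates the leverage scores with a Gaussian sketch, a technique that goes back to Spielman and Srivastava~\cite{SS11}.

\begin{algorithm}[ht]
\KwIn{$A\in\R^{m\times n}$ of rank $n$ and integers $T,s\ge1$.}
$w^{(1)}_i=n/m$ for all $i\in[m]$.\\
\For{$k=1,\dots,T-1$}{
Draw a fresh $S^{(k)}\in\R^{s\times m}$ with independent $N(0,1)$ entries.\\
$B^{(k)}=\diag(w^{(k)})^{1/2}A$ and $F^{(k)}=S^{(k)}B^{(k)}M(w^{(k)})^{-1}$.\\
$w^{(k+1)}_i=\frac1s\,w^{(k)}_i\,\|F^{(k)}a_i\|_2^2$ for all $i\in[m]$.
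}
$w=\frac1T\sum_{k=1}^Tw^{(k)}$ and $Z=\frac1n\sum_{i=1}^mw_i$.\\
\Return $v=w/Z$.
\caption{Sketched fixed point iteration \cite{CCLY19}}\label{alg:sketch}
\end{algorithm}

\subsection{Approximation Guarantee}

The next theorem contains Theorems~C.2 and~C.3 of~\cite{CCLY19}, where $T=\frac{10}\epsilon\log\frac m\delta$ and $s=\frac{80}\epsilon$.

\begin{theorem}[Main result with sketching]\label{thm:sketch}
Let $\epsilon,\delta\in(0,1)$, $T\ge\frac8\epsilon\log\frac m\delta$ and $s\ge\frac{10}\epsilon$. Then
\[
\Pr\Big[\max_{i\in[m]}\sigma_i(w)>1+\epsilon\Big]\le\delta
\qquad\text{and}\qquad
\Pr[Z>1+\epsilon]\le\delta .
\]
Consequently, $v$ is a $(1+\epsilon)^2$-approximation with probability at least $1-2\delta$.
\end{theorem}

Both bounds come from one moment estimate.

\begin{lemma}[$T$-th moments]\label{lem:moments}
Let $s>2$ and $\rho=\frac s{s-2}$. Then $\E[\sigma_i(w)^T]\le\frac mn\rho^T$ for all $i\in[m]$, and $\E[Z^T]\le\rho^T$.
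\end{lemma}
\begin{proof}
Condition on $S^{(1)},\dots,S^{(k-1)}$.
The matrix $\Pi=B^{(k)}M(w^{(k)})^{-1}(B^{(k)})^\top$ is an orthogonal projection of rank $n$, with $\|\Pi e_i\|_2^2=\Pi_{ii}=w_i^{(k)}\sigma_i(w^{(k)})$.
The update reads $w_i^{(k+1)}=\frac1s\|S^{(k)}\Pi e_i\|_2^2$.
Fix a nonzero row $a_i$; for a zero row, $\sigma_i(w)=0$ and the first claim is trivial.
The $s$ rows of $S^{(k)}$ are independent standard Gaussian vectors, so
\[
w_i^{(k+1)}=w_i^{(k)}\sigma_i(w^{(k)})\cdot\frac{X_k}s,
\qquad
\sum_{j=1}^mw_j^{(k+1)}=\frac1s\|S^{(k)}\Pi\|_F^2=\frac{Y_k}s,
\]
where $X_k\sim\chi^2(s)$ and $Y_k\sim\chi^2(ns)$.
In particular, every iterate is almost surely a weight.
These conditional laws do not depend on the earlier sketches.
Hence $X_1,\dots,X_{T-1}$ are independent, and so are $Y_1,\dots,Y_{T-1}$.

By \eqref{eq:product}, the update rule and Lemma~\ref{lem:leverage},
\[
\sigma_i(w)^T\le\prod_{k=1}^T\sigma_i(w^{(k)})
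=\frac mn\,w_i^{(T)}\sigma_i(w^{(T)})\prod_{k=1}^{T-1}\frac s{X_k}
\le\frac mn\prod_{k=1}^{T-1}\frac s{X_k}.
\]
By \eqref{eq:chi}, each factor $s/X_k$ has mean $\rho>1$. This proves the first claim.

For the second, write $Z=\frac{ns+Y}{nsT}$, where $Y=\sum_{k<T}Y_k\sim\chi^2(ns(T-1))$, and $Y=0$ if $T=1$.
The triangle inequality in $L^T$ and \eqref{eq:chi} give
\[
\E[Z^T]^{1/T}\le\frac{ns+ns(T-1)+2T}{nsT}=1+\frac2{ns}\le\rho. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Since $s-2\ge8/\epsilon$, we have $\rho=1+\frac2{s-2}\le e^{\epsilon/4}$. Also $1+\epsilon\ge e^{\epsilon/2}$.
By Lemma~\ref{lem:moments}, Markov's inequality and a union bound over $i$, each of the two probabilities is at most
\[
\frac{m^2}n\Big(\frac\rho{1+\epsilon}\Big)^T\le m^2e^{-\epsilon T/4}\le\delta^2\le\delta .
\]
The last claim follows because $\sum_iv_i=n$ and $\sigma_i(v)=Z\sigma_i(w)$.
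\end{proof}

\subsection{Runtime analysis}

\begin{proof}[Proof of Theorem~\ref{thm:sketch-performance}]
Apply Theorem~\ref{thm:sketch} with $\epsilon/3$ and $\delta/2$ in place of $\epsilon$ and $\delta$, noting that $(1+\epsilon/3)^2\le1+\epsilon$.
We may take $T=\lceil\frac{24}\epsilon\log\frac{2m}\delta\rceil$ and $s=\lceil\frac{30}\epsilon\rceil$.
In round $k$, each of the $s$ rows of $F^{(k)}$ is found by solving one linear system with matrix $A^\top\diag(w^{(k)})A$.
Drawing $S^{(k)}$, forming $S^{(k)}B^{(k)}$ and computing all the vectors $F^{(k)}a_i$ take a further $O(s(m+\nnz(A)))$ time, where $\nnz(A)$ is the number of nonzero entries of $A$.
\end{proof}

\end{document}
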